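\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\ff{\mathfrak f}
\newcommand\mm{\mathfrak m}
\newcommand\pp{\mathfrak p}
\newcommand\qq{\mathfrak q}
\newcommand\F{\mathbb F}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\AAA{\mathcal A}
\newcommand\D{\mathcal D}
\newcommand\OO{\mathcal O}
\newcommand\PP{\mathcal P}
\newcommand\eps{\varepsilon}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\ord{\operatorname{ord}}
\newcommand\dv{\operatorname{div}}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\enu[1]{\smallskip\newline\makebox[8mm][l]{\rm(#1)}}

\begin{document}

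\title[Recovering a function field]{Recovering a function field from one $L$-function or one zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every global function field $K$ is determined by a single abelian $L$-function. More precisely, for a set of characters $\chi$ of density one, $L(s,\chi)$ determines the pair $(K,\chi)$ among all characters of all global function fields. If the constant field is large in terms of the genus, we also construct a cyclic extension $L/K$ whose zeta function alone determines $K$: no other function field with the same constants has a cyclic extension with the same degree and zeta function. For arbitrary $K$ this holds after a constant field extension. As an application, the Bost-Connes system of a suitable finite cyclic extension of $K$ remembers this extension.
\end{abstract}


\maketitle

\section*{Introduction}

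The system of Bost and Connes~\cite{BC} presents the Riemann zeta function as a partition function, and Dirichlet $L$-functions, divided by it, as the order parameters of a broken symmetry. Versions for function fields were found by Jacob~\cite{Ja} and Consani-Marcolli~\cite{CM}. Neshveyev and Rustad~\cite{NR} unified them by attaching a system $(A_{L,S},\sigma)$ to each abelian extension $L/K$ and each finite set $S$ of primes. A central problem of the subject is how much of $K$ such thermodynamic data remember.

The partition function $\zeta_K$ sees only the isogeny class of the Jacobian. On the other hand, the family of all abelian $L$-functions, indexed by the group of characters, determines $K$. This is a theorem of Cornelissen, de Smit, Li, Marcolli and Smit~\cite{CSLMS}, see also~\cite{Cor}, which grew out of the study of Bost-Connes systems. In genus at least two, Booher and Voloch~\cite{BV1} showed that one can use instead the unramified characters of all constant field extensions. Their proof relies on a theorem of Zilber~\cite{Z}, recently extended to generalized Jacobians in~\cite{CDH}. All these results need infinitely many $L$-functions, together with a group structure on the set indexing them.

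Two questions remain, see~\cite[Question~1.1]{BV2}. Can one $L$-function be enough? Can one dispense with characters and use only zeta functions of extensions? For number fields the first question has a positive answer~\cite{CSLMS}, but the proof induces characters to $\Q$, and function fields have no canonical subfield to play this role. In positive characteristic, a single $L$-function was known to distinguish the projective lines with four rational points removed, and finitely many were known to recover the equation of a plane curve from covers built out of its coordinates~\cite{BV2}. As for the second question, Sutherland and Voloch~\cite{SV} conjectured that a curve of genus at least two is determined by the zeta functions of its Hilbert class field tower.

\smallskip

In Section~\ref{svalues} we show that the values of a character of large order at different primes rarely differ by a root of unity of small order. We also give a criterion for a partial matching between the primes of two fields to come from an isomorphism.

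\smallskip

In Section~\ref{sL} we answer the first question. Theorem~\ref{tL} says that if the order of $\chi$ is nearly as large as the degree of $L(s,\chi)$ permits, then $L(s,\chi)$ determines both $K$ and $\chi$. Nothing is assumed about the competing field or character. For every $K$, almost all characters satisfy the hypothesis. The Galois conjugates of $L(s,\chi)$ reveal most of its Euler factors of a certain degree, and the root number reveals the addition.

\smallskip

In Section~\ref{szeta} we turn to the second question. Theorem~\ref{tzeta} and Corollary~\ref{czeta} recover $K$ from the zeta function of one finite extension, that is, from one partition function, or from the isogeny class of one Jacobian. The new difficulty is that we do not know how the zeros of $\zeta_L$ are distributed among the characters. We compare two such distributions by means of flows on a graph, whose energy is bounded by the Riemann hypothesis. Our extension is ramified at one prime, so the conjecture of Sutherland and Voloch itself is not settled here.

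\smallskip

In Section~\ref{sBC} we deduce that $K$ can be recovered from the systems $(A_{L,S},\sigma)$ of suitable finite extensions. For the full Bost-Connes systems of number fields, reconstruction is due to Kubota and Takeishi~\cite{KT}.

\smallskip

The Appendix contains two general results, on cyclotomic integers and on sums and products, that are used in Section~\ref{szeta}.

\bigskip

\section{Values of characters at primes}\label{svalues}

Let $K$ be a global function field of characteristic $p$, with constant field $\F_q$, genus $g$ and class number $h$. Denote by $\F_\pp$ the residue field of a prime $\pp$. The objects attached to a second field $K'$ will be written $q'$, $g'$, $h'$, and so on. Isomorphisms of fields are not required to fix the constants.

By a character of $K$ we mean a character $\chi$ of finite order of $\Gal(K^{\rm ab}/K)$. We view it as a character of the ray class group $\Cl_\ff$, where $\ff$ is any multiple of the conductor. For $\ff\ne0$ the degree zero part $\Cl^0_\ff$ contains $U_\ff/\F_q^*$ as a subgroup of index $h$, where $U_\ff=\prod_{\pp\mid\ff}(\OO_\pp/\ff\OO_\pp)^*$. Thus $\chi(\dv f)=\prod_{\pp\mid\ff}\chi_\pp(f)$ for $f$ prime to $\ff$, where $\chi_\pp$ are characters of the factors of $U_\ff$. Denote by $N_\chi$ the order of $\chi$ on $\Cl^0_\ff$.

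We have
$$
-\frac{L'}{L}(s,\chi)=\log q\sum_{n\ge1}S_n(\chi)q^{-ns},\qquad S_n(\chi)=\sum_{\deg\pp\mid n}\deg\pp\cdot\chi(\pp)^{n/\deg\pp}.
$$
If $N_\chi=1$, then $\chi=\zeta^{\deg}$ for a root of unity $\zeta$, and $L(s,\chi)$ has poles. Otherwise, by Weil's theorem, $L(s,\chi)$ is a polynomial in $q^{-s}$ of degree $D=2g-2+\deg\ff$, where $\ff$ is the conductor, and its reciprocal roots have modulus $\sqrt q$. In particular, $|S_n(\chi)|\le Dq^{n/2}$.

Let $\PP_n$ be the set of primes of degree $n$ not dividing $\ff$. Then
\begin{equation}\label{eS}
S_n(\chi)=n\sum_{\pp\in\PP_n}\chi(\pp)+\big(\text{a sum of }O((g+1+\deg\ff)q^{n/2})\text{ roots of unity}\big).
\end{equation}

For $\alpha,\beta\in\Q^{\rm ab}$ let $\langle\alpha,\beta\rangle$ be the average of the Galois conjugates of $\alpha\bar\beta$, and put $\|\beta\|^2=\langle\beta,\beta\rangle$. This mean square is a classical tool for sums of roots of unity~\cite{Cas}. For roots of unity $x$ and $z$ we have
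\begin{equation}\label{einner}
\langle x,z\rangle=\mu(m)/\varphi(m),\qquad\text{where }m=\ord(x/z).
\end{equation}
The group of $m$-th roots of unity is denoted by $\mu_m$.

\begin{lemma}\label{lspread}
Let $\kappa$ be the order of the kernel of $\chi$ on $\Cl^0_\ff$, and let $k,m,n\ge1$ with $2kn<\deg\ff$. Then there are at most $3k(m\kappa)^{1/k}$ primes $\pp\in\PP_n$ such that $\chi(\pp-\qq)\in\mu_m$ for some $\qq\in\PP_n\setminus\{\pp\}$. In particular, this bounds the number of $\pp\in\PP_n$ with $\chi(\pp)$ in a given coset of $\mu_m$.
\end{lemma}

\bp
If there are $t$ such primes, we can form $s\ge t/3$ disjoint pairs with $\chi(\pp_i-\qq_i)\in\mu_m$. Consider the sums of $k$ different divisors $\pp_i-\qq_i$. Their classes in $\Cl^0_\ff$ are distinct, since a nonconstant function congruent to $1$ modulo $\ff$ has degree at least $\deg\ff>2kn$. They lie in the kernel of $\chi^m$, which has at most $m\kappa$ elements. Hence either $s<k$, or $(s/k)^k\le\binom sk\le m\kappa$.
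\ep

Now let $K$ and $K'$ have the same constant field $\F_q$. Suppose we are given primes $\mm$ and $\mm'$ of degree $d$, a field isomorphism $\iota\colon\F_{\mm'}\to\F_\mm$ and a sign $\eps=\pm1$. Let $\AAA$ be a set of primes of $K$ of degree $n<d$, and let $\pp\mapsto\pp'$ be an injection of $\AAA$ into the set of primes of $K'$ of degree $n$. Extend it to the group $\Lambda$ of degree zero divisors supported on $\AAA$. Denote by $\Lambda_0$ the subgroup of divisors $Z\in\Lambda$ for which there exist $f\in K$ and $f'\in K'$ with
\begin{equation}\label{eglue}
\dv f=Z,\qquad \dv f'=Z',\qquad f(\mm)=\iota(f'(\mm'))^\eps.
\end{equation}

\begin{proposition}\label{pglue}
Assume there are integers $k,s\ge1$ such that
$$
\binom sk>[\Lambda:\Lambda_0],\qquad 2(kn)^2<d,\qquad |\AAA|>kn(s+3q^{n/2}).
$$
Then there is an isomorphism $\alpha\colon K\to K'$ such that $\alpha\pp=\pp'$ for all but at most $3s$ primes $\pp\in\AAA$.
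\end{proposition}

\bp
Call a nonzero divisor $Z\in\Lambda_0$ short, if its coefficients are $0,\pm1$ and at most $k$ of them are positive. By the pigeonhole principle, every $s$-element subset of $\AAA$ supports a short divisor.

By changing the embedding of $\F_q$ into $K'$ we may assume that $\iota$ is $\F_q$-linear. Let $C$ and $C'$ be the curves with function fields $K$ and $K'$. The triple $(\mm,\mm',\iota)$ is a closed point $z$ of degree $d$ on $C\times C'$. For every short $Z$ choose $f$ and $f'$ as in~\eqref{eglue}, and let $T_Z$ be the pullback of the diagonal under $f\times f'^\eps\colon C\times C'\to\mathbb P^1\times\mathbb P^1$. This effective divisor passes through $z$, and all its components dominate $C$ and $C'$. Numerically it is $\deg f\le kn$ times the sum of the two fibre classes.

Fix an irreducible component $T$, passing through $z$, of one of these divisors. If $T$ were not contained in some $T_Z$, we would get $d\le T\cdot T_Z\le2(kn)^2$. Hence all the identities $f=f'^\eps$ hold in the function field of $T$, which contains $K$ and $K'$. Let $K_0\subset K\cap K'$ be the subfield generated by $\F_q$ and all the functions $f$.

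We claim that $K_0=K$. Fix one of the functions $f$. There are at most $3knq^{n/2}$ primes $\pp\in\AAA$ whose image under $f\colon C\to\mathbb P^1$ has degree less than $n$. Among the remaining primes we can choose $s$ with distinct images. They lie over distinct primes of $K_0$, with residue degree one. Take a short divisor supported on them, and a prime $\pp$ occurring in it. This divisor comes from $K_0$ and has coefficient $\pm1$ at $\pp$. So $\pp$ is the only prime over $\pp\cap K_0$, and its ramification index is one. Thus $[K:K_0]=1$. Similarly, $K_0=K'$.

We get an isomorphism $\alpha\colon K\to K'$ with $\alpha Z=\eps Z'$ for all short $Z$. Put $\tau\pp=\alpha^{-1}\pp'$. The graph joining $\pp$ to $\tau\pp$, for $\tau\pp\ne\pp$, has degrees at most two, so it is $3$-colourable. If $\tau$ moved $3s$ primes, there would therefore be an $s$-element set $X\subset\AAA$ with $\tau X\cap X=\emptyset$. This is impossible, since $\tau Z=\eps Z$ for a short divisor $Z$ supported on $X$.
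\ep

\bigskip

\section{Reconstruction from one $L$-function}\label{sL}

\begin{theorem}\label{tL}
For every $q$ there exists $D_0$ with the following property. Let $\chi$ be a character of a function field $K$ with constant field $\F_q$. Assume that $L(s,\chi)$ is a polynomial in $q^{-s}$ of degree $D\ge D_0$ and that
\begin{equation}\label{elarge}
N_\chi\ge q^{D-D^{1/10}}.
\end{equation}
If $\chi'$ is a character of an arbitrary global function field $K'$ and $L(s,\chi')=L(s,\chi)$, then there is an isomorphism $K\to K'$ carrying $\chi$ to $\chi'$.
\end{theorem}

For example, a character of prime conductor $\mm$ that is faithful on $\F_\mm^*/\F_q^*$ has $N_\chi\ge q^{D-2g+1}$. So the theorem applies to it once $\deg\mm$ is large enough. In fact, condition~\eqref{elarge} is generic. In the next statement we count characters up to the twists $\zeta^{\deg}$.

\begin{proposition}\label{pdensity}
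For every $K$, the proportion of characters with conductor of degree $x$ that violate~\eqref{elarge} is $O(x^{-1/10}\log^3x)$.
\end{proposition}

\bp
Let $Z(T)$ be the zeta function of $K$ in the variable $T=q^{-s}$, and let $A(T)$ be the generating series of characters by the degree of the conductor. Then
$$
A(T)Z(T)=\sum_\ff|\Cl^0_\ff|T^{\deg\ff}=\frac h{q-1}\frac{Z(qT)}{Z(T)}+\text{const}.
$$
So there are $\gg q^{2x}$ characters with conductor of degree $x$. If $\deg\ff=x$, then $q^x/x\ll|\Cl^0_\ff|\ll q^x$. By Markov's inequality it therefore suffices to show that $\log(|\Cl^0_\ff|/N_\chi)$ has mean $O(\log^3x)$, when we choose uniformly first $\ff$ and then a character of $\Cl^0_\ff$.

Let $\lambda$ be the exponent of $\Cl^0_\ff$. For fixed $\ff$ the mean of $\log(\lambda/N_\chi)$ is at most $\sum\log\ell/(\ell-1)\ll\log x$, the sum being over the primes $\ell\mid\lambda$. Next, $(q-1)\lambda$ is divisible by $q^{\deg\pp}-1$ for all $\pp\mid\ff$. Hence
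$$
\log\frac{|\Cl^0_\ff|}{\lambda}\ll1+\sum_{\pp\mid\ff}(v_\pp(\ff)-1)\deg\pp+\sum_{\pp,\qq\mid\ff,\ \pp\ne\qq}\gcd(\deg\pp,\deg\qq).
$$
An effective divisor $E$ divides $\ff$ with probability $O(q^{-\deg E})$. So the right hand side has mean $\ll\sum_{a,b\le x}\gcd(a,b)/(ab)\ll\log^3x$.
\ep

We turn to the proof of the theorem. Put $\Delta=\lfloor D^{1/10}\rfloor$ and let $\ff$ be the conductor of $\chi$. We say that $\chi$ is large, if $N_\chi\ge q^{D-c\Delta}$ for a fixed constant $c$. In the rest of this section $D\to\infty$, the implied constants depend only on $q$ and $c$, and ``almost all'' means a proportion $1-o(1)$.

If $K$ has $N_1$ primes of degree one, then $h$ is a product of $g$ positive numbers with sum $(g-1)(q+1)+N_1$. By the Drinfeld-Vl\u adu\c t bound~\cite{DV}, $N_1\le(\sqrt q-1+o(1))g$ as $g\to\infty$. The inequality of means gives $h\le(q+\sqrt q+o(1))^g\ll q^{1.9g}$. Hence $|\Cl^0_\ff|\ll q^{D-0.1g}$. For large $\chi$ it follows that
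\begin{equation}\label{esmall}
g=O(\Delta),\qquad h=q^{O(\Delta)},\qquad|\ker(\chi|_{\Cl^0_\ff})|=q^{O(\Delta)}.
\end{equation}

Let $n\in\{\Delta,\Delta+1\}$ and $R=q^{n/10}$. We say that roots of unity $x$ and $z$ are close, if $\ord(x/z)\le R$. A prime $\pp\in\PP_n$ is called crowded, if $\ord\chi(\pp-\qq)\le R^2$ for some other $\qq\in\PP_n$.

\begin{lemma}\label{lisol}
Assume $\chi$ is large. Then
\enu{i} there are $O(\Delta R^2)$ crowded primes, and for every root of unity $x$ there are $O(\Delta R)$ primes $\pp\in\PP_n$ with $\chi(\pp)$ close to $x$;
\enu{ii} the sum of $|\langle\chi(\pp),x\rangle|$ over $\pp\in\PP_n$ with $\chi(\pp)$ not close to $x$ is $o(1)$, uniformly in $x$;
\enu{iii} if $\beta$ is a sum of $O(Dq^{n/2})$ roots of unity, then $\langle\beta,\chi(\pp)\rangle=o(1)$ for almost all $\pp\in\PP_n$;
\enu{iv} $\langle S_n(\chi),\chi(\pp)\rangle=n(1+o(1))$ for almost all $\pp\in\PP_n$; in particular, $S_n(\chi)\ne0$.
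\end{lemma}

\bp
By~\eqref{esmall}, the bound in Lemma~\ref{lspread} is $O(\Delta)$ for $k=\Delta$ and $m\le q^{2n}$. This gives (i).

In (ii), the terms with $\ord(\chi(\pp)/x)>q^{2n}$ contribute $o(1)$ by~\eqref{einner}. The values $\chi(\pp)$ lie in one coset of $\mu_{N_\chi}$. So in the remaining terms the orders divide a number $M\le q^{2n}N_\chi$, which has $O(D)$ prime factors, and each order occurs $O(\Delta)$ times. These terms contribute
$$
\ll\Delta R^{-1/20}\prod_{\ell\mid M}\Big(1+\frac{\ell^{1/20}}{\ell-1}\Big)\le\Delta q^{-n/200}\exp(O(D^{1/20}))=o(1).
$$

By (i) and (ii) we have $\sum_\pp|\langle\beta,\chi(\pp)\rangle|\ll Dq^{n/2}\Delta R=o(|\PP_n|)$, which gives (iii). Finally, (iv) follows from~\eqref{eS} and (i)--(iii).
\ep

\begin{lemma}\label{lmatch}
Assume $\chi$ is large and $L(s,\chi')=L(s,\chi)$. Then $q'=q$, and $\chi'$ is large, with a bigger constant $c$. For $n=\Delta$ there is a bijection $\pp\mapsto\pp'$ between almost all of $\PP_n$ and almost all of $\PP'_n$ such that $\chi(\pp)=\chi'(\pp')$.
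\end{lemma}

\bp
Since $S_\Delta(\chi)$ and $S_{\Delta+1}(\chi)$ are nonzero, both $q^\Delta$ and $q^{\Delta+1}$ are powers of $q'$. So $q=q'^a$ for some integer $a$. Then $L(s,\chi')$ has degree $aD$ in $q'^{-s}$, and $S_{an}(\chi')=aS_n(\chi)$.

The number $S_{an}(\chi')$ is a sum of $O(q^n)$ roots of unity from one coset of $\mu_{N_{\chi'}}$. By Lemma~\ref{lisol}(iv), for almost all $\pp\in\PP_n$ one of them, say $z$, satisfies $\langle z,\chi(\pp)\rangle\gg q^{-n}$, and hence $\ord(\chi(\pp)/z)\le q^{2n}$. Putting $\eta=\chi^{N_{\chi'}}$, we conclude that $\ord\eta(\pp-\qq)\le q^{4n}$ for almost all pairs $\pp,\qq\in\PP_n$.

Let $\ell$ be a prime factor of $N_\eta$. By Weil's bound the mean value of $\eta(\pp-\qq)^{N_\eta/\ell}$ is $o(1)$. Hence for at least a third of the above pairs $\ord\eta(\pp-\qq)$ is divisible by the whole $\ell$-part of $N_\eta$. Averaging $\log\ord\eta(\pp-\qq)$ we get $N_\eta\le q^{12n}$. As $N_\chi\le N_\eta N_{\chi'}$, the character $\chi'$ is large. The first argument of the proof now applies to $\chi'$ as well, so $q'=q$.

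By Lemma~\ref{lisol}(i), for almost all $\pp$ the value $\chi(\pp)$ is not close to the value of $\chi'$ at a crowded prime. Then it is close to $\chi'(\pp')$ for at most one $\pp'\in\PP'_n$. Since $S_n(\chi')=S_n(\chi)$, formula~\eqref{eS} and Lemma~\ref{lisol}(ii)--(iv) show that for almost all $\pp$ such a prime $\pp'$ exists and $\langle\chi'(\pp'),\chi(\pp)\rangle=1+o(1)$. By~\eqref{einner} this forces $\chi'(\pp')=\chi(\pp)$. The map $\pp\mapsto\pp'$ is injective on primes that are not crowded.
\ep

So far we have used only multiplication. Addition will come from the root number. The combination of Stickelberger's theorem with the nonvanishing of generalized Bernoulli numbers in the next proof is familiar from the study of Fermat Jacobians~\cite{KR}.

\begin{lemma}\label{lgauss}
In the setting of Lemma~\ref{lmatch} there are primes $\mm$ and $\mm'$ of the same degree $d\ge\sqrt D$, dividing $\ff$ and $\ff'$ exactly once, such that $\chi_\mm$ and $\chi'_{\mm'}$ have the same order $M$. Moreover, there are a field isomorphism $\iota\colon\F_{\mm'}\to\F_\mm$ and a sign $\eps$ such that $\chi'_{\mm'}\cdot(\chi_\mm\circ\iota)^{-\eps}$ has order at most $d^3$.
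\end{lemma}

\bp
Let $d$ be the largest degree of a prime dividing $\ff$ or $\ff'$. The exponent of $\Cl^0_\ff$ is at most $hp\deg\ff\cdot\prod_{j\le d}(q^j-1)$, so $d\ge\sqrt D$. By~\eqref{esmall} the group $U_\ff$ has a cyclic quotient with kernel of order $q^{O(\Delta)}$. Hence $\ff$ contains at most one prime $\mm$ of degree $d$, counted with multiplicity, and the order $M$ of $\chi_\mm$ is at least $q^{d-O(\Delta)}$. Put $M=1$ if there is no such prime. Define $\mm'$ and $M'$ in the same way. By symmetry we may assume that $M\ge M'$.

By the functional equation, the leading coefficient of $L(s,\chi)$ is a product of local constants. Up to roots of unity and powers of $\sqrt p$, only the tamely ramified primes contribute, and they contribute the usual Gauss sums~\cite{Tate}. Fix a $p$-adic valuation of $\bar\Q$. Using Teichm\"uller characters we describe a tame $\chi_\pp$ by an element $a_\pp\in\Q/\Z$ of the same order. By Stickelberger's theorem~\cite[Chapter~6]{Wa}, the valuations of the conjugates of its Gauss sum are the sums of fractional parts
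$$
s_\pp(t)=\sum_{0\le j<[\F_\pp:\F_p]}\{p^jta_\pp\},\qquad t\in\hat\Z^*.
$$
Therefore the function $\sum_\pp s_\pp-\sum_{\pp'}s_{\pp'}$ is constant on $\hat\Z^*$.

Put $M_0=M/2$ if $M\equiv2\pmod4$, and $M_0=M$ otherwise. Let $\Psi$ be the set of odd primitive Dirichlet characters $\psi$ modulo $M_0$ with $\psi(p)=1$. For a reduced fraction $u/b$, the mean of $\{tu/b\}\bar\psi(t)$ over $t$ is zero unless $M_0\mid b$, in which case it equals
$$
\frac{\psi(u)B_{1,\bar\psi}}{\varphi(b)}\prod_{\ell\mid b}(1-\bar\psi(\ell)).
$$
Here $B_{1,\bar\psi}\ne0$. Since $M_0>q^{d/2}$ divides $q^d-1$, it does not divide $q^e-1$ for $0<e<d$, so the primes of degree less than $d$ do not contribute. Write $a_\mm=u/M$ and $a_{\mm'}=u'/M'$. We obtain
\begin{equation}\label{epsi}
\psi(u)c_\psi(M)=\psi(u')c_\psi(M')\quad\text{for all }\psi\in\Psi,
\end{equation}
where $c_\psi(M_0)=1$, $c_\psi(2M_0)=1-\bar\psi(2)$, and $c_\psi(M')=0$ if $M_0\nmid M'$.

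Let $p^m=q^d$. For $x$ prime to $M_0$, the sum of $\psi(x)$ over all primitive characters modulo $M_0$ is
$$
t(x)=\sum_{e\mid\gcd(x-1,M_0)}\varphi(e)\mu(M_0/e).
$$
Thus $|t(x)|\le\gcd(x-1,M_0)$, $t(1)\gg M/(\log\log M)^2$, and
\begin{equation}\label{eorth}
\sum_{\psi\in\Psi}\psi(x)=\frac1{2m}\sum_{-m/2<j\le m/2}\big(t(xp^j)-t(-xp^j)\big).
\end{equation}
It follows that $|\Psi|=t(1)/2m+O(p^{m/2})$.

We claim that $M'=M$ and that $\psi(u)=\psi(u')$ for at least three quarters of $\psi\in\Psi$. For $M=M_0$ this is immediate from~\eqref{epsi}. If $M=2M_0$, then $p$ is odd, and by~\eqref{eorth} the mean of $\psi(2^i)$ is $o(1)$ for $1\le i\le4$. So $|\sum_{i=0}^4\psi(2^i)|^2$ has mean $5+o(1)$, and $\psi(2)=1$ for less than a quarter of $\psi\in\Psi$. By~\eqref{epsi} it remains to exclude the case $M'=M_0$. In this case $|1-\psi(2)|=1$ for all $\psi$, so $\operatorname{Re}\psi(2)=1/2$, which is a contradiction.

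By the claim, for $x=u'/u$ the sum~\eqref{eorth} has modulus at least $|\Psi|/2$. Hence $\gcd(u'p^j-\eps u,M_0)\ge|\Psi|/2\ge M/d^3$ for some $j$ and $\eps$. Thus $p^ja_{\mm'}-\eps a_\mm$ has order at most $d^3$. Since raising to the power $p^j$ is an automorphism of $\F_{p^m}$, this proves the lemma.
\ep

\bp[Proof of Theorem~\ref{tL}]
We apply Proposition~\ref{pglue} to the matching from Lemma~\ref{lmatch} and the data from Lemma~\ref{lgauss}. The divisors $Z\in\Lambda$ such that $Z=\dv f$ and $Z'=\dv f'$ are both principal form a subgroup of index at most $hh'$. For these we have $\prod_\pp\chi_\pp(f)=\prod_{\pp'}\chi'_{\pp'}(f')$.

Let $M_1$ and $M_1'$ be the orders of $\chi$ and $\chi'$ on the products of the factors of $U_\ff$ and $U_{\ff'}$ away from $\mm$ and $\mm'$. By~\eqref{esmall}, both $\gcd(M,M_1)$ and $\gcd(M,M_1')$ are $q^{O(\Delta)}$. The root of unity
$$
\chi_\mm\big(f(\mm)\,\iota(f'(\mm'))^{-\eps}\big)
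$$
lies in $\mu_M\cap\mu_{M_1}\mu_{M_1'}\mu_b$ for a fixed $b\le d^3$, and this group has order $q^{O(\Delta)}$. So does the kernel of $\chi_\mm$. Consequently, $[\Lambda:\Lambda_0]=q^{O(\Delta)}$.

We can therefore take $k=O(\Delta)$ and $s=2k$ in the proposition, as $(kn)^2=O(D^{2/5})=o(d)$. Identify $K'$ with $K$ by means of the resulting isomorphism. Then $\chi/\chi'$ equals one at almost all primes of degree $n$, and its conductor has degree $O(D)$. By Weil's bound, $\chi/\chi'=\zeta^{\deg}$ with $\zeta^n=1$. Since $S_{n+1}(\chi')=S_{n+1}(\chi)\ne0$, we also have $\zeta^{n+1}=1$. Hence $\chi=\chi'$.
\ep

\bigskip

\section{Reconstruction from one zeta function}\label{szeta}

\begin{theorem}\label{tzeta}
For every $g$ there exists $q_0$ such that every function field $K$ of genus $g$ with constant field $\F_q$, $q\ge q_0$, has a cyclic extension $L$ with the following property. If $K'$ is a function field with constant field $\F_q$, and $L'/K'$ is a cyclic extension of degree $[L:K]$ with $\zeta_{L'}=\zeta_L$, then $K'\cong K$.
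\end{theorem}

\begin{corollary}\label{czeta}
Let $K$ be any function field with constant field $\F_q$, and let $r$ be a sufficiently large prime number. Then there is a cyclic extension $L$ of $K\F_{q^r}$ with the following property. If $K'$ has constant field $\F_q$, and $K'\F_{q^r}$ has a cyclic extension with the same degree and zeta function as $L$, then $K'\cong K$.
\end{corollary}

\bp
By the theorem, $K'\F_{q^r}\cong K\F_{q^r}$. After changing the embedding of $\F_q$ into $K'$, the corresponding curves become isomorphic over $\F_{q^r}$. For $g=0$ there is nothing to prove. For $g\ge1$ consider the set of isomorphisms between the curves over $\bar\F_q$, required to respect chosen rational points if $g=1$. Its cardinality is finite and depends only on $K$, so we may assume that it is less than $r$. An element fixed by the $r$-th power of the Frobenius is then fixed by the Frobenius.
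\ep

Let us construct $L$. Fix a prime number $d\ge c_0(g+1)^2$, where $c_0$ is a large absolute constant. Put
$$
D=2g-2+d,\qquad\lambda=16D^2,\qquad y=(4D^{2\lambda+1})^3.
$$
In this section $q\to\infty$, and the constants implied by $O$ and $\ll$ depend on $g$ and $d$. We write $a\lesssim b$ if $a\le q^{c(g+1)}b$ for large $q$, with an absolute constant $c$ that does not depend on $c_0$.

Let $N_0$ be the largest divisor of $(q^d-1)/(q-1)$ with all prime factors greater than $y$. We need the following consequence of the $p$-adic Roth theorem~\cite[Theorem~2.1]{BEG}. If $P\in\Z[X]$ has degree $e\ge2$ and no multiple roots, then for every $\delta>0$ the part of a nonzero value $P(x)$ composed of primes from a fixed finite set is $O(|P(x)|^{1/e+\delta})$. Hence $N_0\ge q^{d-3}$ for large $q$.

Choose a prime $\mm$ of $K$ of degree $d$ and a character of $\F_\mm^*/\F_q^*$ of order $N_0$. Extend it to $\Cl^0_\mm$, and discard the $\ell$-primary components of the extension for $\ell\le y$ and for $\ell=p$. Then extend it to $\Cl_\mm$ so that it is trivial on some class of degree one. This character defines a geometric cyclic extension $L/K$. Its degree $N$ is a multiple of $N_0$, is prime to $p$, and has no prime factors $\le y$.

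Let $L'/K'$ be as in the theorem, with conductor $\ff'$. The fields $L$ and $L'$ have the same constants and the same genus, so $L'/K'$ is geometric. It is also tame.

\begin{lemma}\label{lcond}
We have $2g'-2+\deg\ff'\le D$ and $g'\le g$. The conductor $\ff'$ is the sum of a prime $\mm'$ of degree $d$ and an effective divisor of degree at most $2g$.
\end{lemma}

\bp
All nontrivial ramification indices exceed $y$. So the Hurwitz formula gives $2g'+(1-1/y)\deg\ff'<D+2$, which implies the first inequality.

The number $N_0$ divides $h'\prod_{\pp'\mid\ff'}(q^{\deg\pp'}-1)$. It does not divide $h'$, because $h'\ll q^{g+d/2}$. Modulo each prime factor of $N_0$ the order of $q$ is $d$. Hence $\ff'$ contains a prime of degree divisible by $d$. The remaining assertions follow from the first inequality.
\ep

Let $V$ and $V'$ be the character groups of $\Gal(L/K)$ and $\Gal(L'/K')$. We call an element of $V\sqcup V'$ good, if its order is at least $N/q$. As $N$ has $q^{o(1)}$ divisors, all but $o(N)$ characters are good. The kernel of a good character on $\Cl^0_\mm$ or $\Cl^0_{\ff'}$ has order $\lesssim1$. By the values of a character we mean its values at the primes of degree one where it is unramified, counted with multiplicity.

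\begin{proposition}\label{pflow}
There are good characters $v\in V$ and $v'\in V'$ that have $\gg q$ distinct values in common.
\end{proposition}

\bp
To every element of $V\sqcup V'$ attach its $L$-function, or the numerator of the zeta function if the character is trivial. These are polynomials in $q^{-s}$ of degree at most $D$. Split them into irreducible factors over $\Q(\mu_N)$ with constant term one. Since $\zeta_L=\zeta_{L'}$, the factors coming from $V$ can be paired off with equal factors coming from $V'$. We regard the pairs as the edges of a bipartite multigraph on $V\sqcup V'$, with degrees at most $D$.

Let $\beta_e\in\Z[\mu_N]$ be the linear coefficient of the factor corresponding to an edge $e$. For every nontrivial character $u$ we have, using the Riemann hypothesis for the inequality,
\begin{equation}\label{eflow}
\sum_{e\ni u}\beta_e=S_1(u),\qquad\sum_e\|\beta_e\|^2\le ND^2q.
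\end{equation}

Denote by $B(v)$ the ball of radius $2\lambda$ about $v\in V$. It has at most $D^{2\lambda+1}$ vertices. For all but $o(N)$ characters $v$ it consists of good characters. We claim that for such $v$ all but $o(q)$ values $x$ of $v$ have multiplicity one and satisfy
\begin{equation}\label{escatter}
\sum_{u\in B(v)}\ \sum_{\substack{z\text{ a value of }u\\ z\ne x}}\ord(z/x)^{-1/3}\le\frac12.
\end{equation}

To see this, note that for a good character the bound in Lemma~\ref{lspread}, with $n=1$ and $k=(d-1)/2$, is at most $m^{1/12}q^{1/100}$. Put $R=q^{1/10}$, and use the terms close and crowded as in Section~\ref{sL}. We also count as crowded the at most $2g$ primes of degree one dividing $\ff'$. Summing over $m\mid N$, we find that a good character has at most $q^{1/10}$ crowded primes, and at most $q^{1/10}$ values close to a given $x\in\mu_N$. Its values that are not close to $x$ contribute at most $q^{1/100+o(1)}R^{-1/4}=o(1)$ to~\eqref{escatter}.

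Thus all but $O(q^{1/5})$ values $x$ of $v$ are not close to a value at a crowded prime of any $u\in B(v)$. For these $x$, each $u$ has at most one value $z$ close to $x$, and if $z\ne x$, it contributes at most $y^{-1/3}$. By the choice of $y$ this proves the claim.

For $x\in\mu_N$ let $U_x$ be the set of $v\in V$ with the following properties: $B(v)$ consists of good characters, $x$ is a value of $v$ satisfying~\eqref{escatter}, and $x$ is not a value of any character in $B(v)\cap V'$. We will show that
\begin{equation}\label{eU}
\sum_x|U_x|\le Nq/4.
\end{equation}
Together with the claim this implies that, for some $v$ as above, at least $q/2$ distinct values of $v$ are values of characters in $B(v)\cap V'$. As the size of $B(v)$ is bounded, the proposition will follow.

The idea is that $e\mapsto\langle\beta_e,x\rangle$ is a flow with sources in $U_x$ and no sinks nearby, so it must cross many edges. Put $w_x(u)=\max\{0,\lambda-\operatorname{dist}(u,U_x)\}$. By~\eqref{eflow},
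\begin{equation}\label{epot}
\sum_{u\in V}w_x(u)\langle S_1(u),x\rangle-\sum_{u\in V'}w_x(u)\langle S_1(u),x\rangle=\sum_e\big(w_x(v_e)-w_x(v'_e)\big)\langle\beta_e,x\rangle,
\end{equation}
where $v_e\in V$ and $v'_e\in V'$ are the ends of $e$. Expand $S_1(u)$ as the sum of the values $z$ of $u$. The terms with $z=x$ occur only in the first sum and contribute at least $\lambda|U_x|$. By~\eqref{einner} we have $|\langle z,x\rangle|\le\ord(z/x)^{-1/3}$, so by~\eqref{escatter} the other terms contribute at most $\lambda|U_x|/2$ in absolute value. Hence the left hand side of~\eqref{epot} is at least $\lambda|U_x|/2$.

On the right hand side, $|w_x(v_e)-w_x(v'_e)|\le1$, and this difference vanishes unless $x$ belongs to the set $X_e=\{x\mid\operatorname{dist}(v_e,U_x)\le\lambda\}$. If $v\in U_x$ is within distance $\lambda$ of $v_e$, then every element of $X_e$ is a value of a character in $B(v)$. So by~\eqref{escatter} we can apply Lemma~\ref{lcyc} to $X_e$. Summing over $x$ we get
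$$
\frac\lambda2\sum_x|U_x|\le\sum_e\sum_{x\in X_e}|\langle\beta_e,x\rangle|\le2\sum_e\|\beta_e\|^2\le2ND^2q.
$$
This is~\eqref{eU}.
\ep

We know nothing about the root numbers of $v$ and $v'$, so Lemma~\ref{lgauss} is not available. Its role will be played by the sum-product phenomenon.

\bp[Proof of Theorem~\ref{tzeta}]
Proposition~\ref{pflow} gives a set $\AAA$ of $\gg q$ primes of degree one, and an injection $\pp\mapsto\pp'$ into the primes of degree one not dividing $\ff'$, such that $v(\pp)=v'(\pp')$. Consider the group
$$
\Gamma=\{(f(\mm),f'(\mm'))\mid\dv f\in\Lambda,\ \dv f'=(\dv f)'\}\subset\F_\mm^*\times\F_{\mm'}^*.
$$
We have $v(\dv f)=v'(\dv f')$, the kernels of $v$ and $v'$ in degree zero have order $\lesssim1$, and $\deg(\ff'-\mm')\le2g$. Hence both projections of $\Gamma$ have kernels of order $\lesssim1$. In particular, $|\Gamma|\lesssim q^d$.

Let $j=d-c_1(g+1)$, where $c_1$ is a large absolute integer constant. There are $\gg q^j$ effective divisors $E$ of degree $j$ supported on $\AAA$. Since $hh'\ll q^{2g}$, we can find one of them, $E_0$, such that $E-E_0$ and $E'-E_0'$ are both principal for $\gg q^{j-2g}$ divisors $E$. As $j<d$, the product of the Riemann-Roch spaces of $E_0$ and $E_0'$ embeds into $\F_\mm\times\F_{\mm'}$. Its image $W$ is an additive subgroup with
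$$
|W|\le q^{2j+2}\qquad\text{and}\qquad|\Gamma\cap W|\gg q^{j-2g}.
$$

The number $|\Gamma\cap W|$ is the mean of $\sum_{\gamma\in\Gamma}\xi(\gamma)$ over the additive characters $\xi$ that are trivial on $W$. The contribution of the trivial character is $|\Gamma||W|q^{-2d}\lesssim q^{j-c_1(g+1)}$, which is less than $|\Gamma\cap W|/2$ if $c_1$ is large enough. So $|\sum_\gamma\xi(\gamma)|\gtrsim q^d$ for some nontrivial $\xi$.

Since $c_0$ is large, Proposition~\ref{pring} applies. It gives a field isomorphism $\iota\colon\F_{\mm'}\to\F_\mm$ such that $x=\iota(x')$ for all $(x,x')$ in a subgroup of $\Gamma$ of index $\lesssim1$. In the notation of Proposition~\ref{pglue}, with $n=1$ and $\eps=1$, we thus have $[\Lambda:\Lambda_0]\lesssim1$. We take $s=\lceil\sqrt q\,\rceil$, and for $k$ a sufficiently large absolute multiple of $g+1$. Then $2k^2<d$ by the choice of $c_0$, and the other two assumptions hold for large $q$. Hence $K\cong K'$.
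\ep

We do not know whether the constant field extension in Corollary~\ref{czeta} can always be omitted. For fixed $q$ our approach would require knowing that most of $q^d-1$ consists of primes exceeding a large power of $d$.

\bigskip

\section{Systems associated with finite extensions}\label{sBC}

Let $L/K$ be a finite abelian extension with group $G$, and let $S$ be a finite set of primes containing those that ramify. Denote by $\D_S$ the group of divisors prime to $S$, by $\D_S^+$ the effective ones, and by $\D_{L,S}$ the kernel of the Artin map $r\colon\D_S\to G$. In this case the system of~\cite{NR} can be described as follows. The semigroup $\D_S^+$ acts on
$$
Y=G\times\prod_{\pp\notin S}\{0,1,\dots,\infty\}\qquad\text{by}\qquad E(w,a)=(wr(E)^{-1},a+E).
$$
The algebra $A_{L,S}=C(Y)\rtimes\D_S^+$ is generated by $C(Y)$ and isometries $u_E$. The dynamics fixes $C(Y)$, and $\sigma_t(u_E)=\Nm(E)^{it}u_E$, where $\Nm(E)=q^{\deg E}$.

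The partition function is $\zeta_{K,S}$, where the subscript means that the Euler factors in $S$ are removed. For $\beta>1$ the extremal KMS$_\beta$-states are indexed by $w\in G$, and their values on a character $\bar\chi\in C(G)$ are $\bar\chi(w)L_S(\beta,\chi)/\zeta_{K,S}(\beta)$, see~\cite[Theorem~1.1]{NR}.

\begin{theorem}\label{tBC}
Let $(L/K,S)$ and $(L'/K',S')$ be as above, and assume that $G$ has a character $\chi$ satisfying the hypotheses of Theorem~\ref{tL}. If the C$^*$-dynamical systems $(A_{L,S},\sigma)$ and $(A_{L',S'},\sigma)$ are isomorphic, then $K\cong K'$. If $\chi$ is faithful, then the extensions $L/K$ and $L'/K'$ are isomorphic.
\end{theorem}

We do not assume that the isomorphism respects the Galois actions. The use of index maps to recover valuations follows an idea of~\cite{KT}.

\bp
For a finite set $\Phi$ of primes outside $S$, let $Y_\Phi\subset Y$ be the set of points whose coordinates in $\Phi$ are finite. Every element of $G$ is the Frobenius of infinitely many primes. Hence the orbit closure of any point of $Y_\Phi$ contains all points whose coordinates outside $\Phi$ are infinite. It follows that the invariant open subsets of $Y$ are the unions of the sets $Y_\Phi$.

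The corresponding ideals are exactly the ideals generated by projections. Indeed, $Y$ is totally disconnected, and conversely, an ideal generated by projections is invariant under the dual action of the path connected group $\hat\D_S$. In the lattice of these ideals, the sets $Y_\Phi$ give the nonzero elements that are not joins of strictly smaller ones. The maximal proper ideals among them are the ideals $J_\pp$ defined by $Y_{\{\pp\}}$. So our isomorphism maps $J_\pp$ onto $J_{\tau\pp}$, for a bijection $\tau$ between the primes outside $S$ and those outside $S'$.

Let $Q$ and $Q_\pp$ be the quotients of $A_{L,S}$ by the ideals generated by all $J_\qq$ and by all $J_\qq$ with $\qq\ne\pp$, respectively. The center of $Q=C(G)\rtimes\D_S$ is $C^*(\D_{L,S})$, and the group of components of its unitary group is $\D_{L,S}$. We therefore get an isomorphism $\theta\colon\D_{L,S}\to\D_{L',S'}$. It preserves norms, since a unitary in the identity component of the center that is an eigenvector of $\sigma$ must be fixed by $\sigma$.

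Let $I_\pp$ be the kernel of $Q_\pp\to Q$, and $e_\pp=1-u_\pp u_\pp^*\in I_\pp$. The index map $K_1(Q)\to K_0(I_\pp)$ sends the class of the unitary defined by $E\in\D_{L,S}$ to $-v_\pp(E)[e_\pp]$. The full corner $e_\pp I_\pp e_\pp=C(G)\rtimes\D_{S\cup\{\pp\}}$ has a tracial state. So this index lies in the positive cone if and only if $v_\pp(E)\le0$. As $v_\pp$ maps $\D_{L,S}$ onto $\Z$, we conclude that $v_{\tau\pp}\circ\theta=v_\pp$.

Thus $\tau$ preserves norms and maps $\D_{L,S}$ onto $\D_{L',S'}$. It transports $\chi$ to a character $\chi'$ of $\Gal(L'/K')$ with $L_{S'}(s,\chi')=L_S(s,\chi)$, which is faithful if $\chi$ is. The zeros created by removing Euler factors lie on the line $\operatorname{Re}s=0$, and all other zeros lie on $\operatorname{Re}s=1/2$. Hence $L(s,\chi')=L(s,\chi)$, and Theorem~\ref{tL} applies.
\ep

\bigskip

\appendix

\section{Cyclotomic integers, sums and products}

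The first result generalizes the inequality $\sum|b_i|\le\sum b_i^2$ for integers $b_i$.

\begin{lemma}\label{lcyc}
Assume all prime factors of $N$ exceed $3^6$. Let $X\subset\mu_N$ be such that $\sum_{z\in X\setminus\{x\}}\ord(z/x)^{-1/3}\le1$ for all $x\in X$. Then
$$
\sum_{x\in X}|\langle\beta,x\rangle|\le2\|\beta\|^2\quad\text{for all }\beta\in\Z[\mu_N].
$$
\end{lemma}

\bp
Assume first that $N$ is a power of a prime $\ell$. The additive relations between the elements of $\mu_N$ are generated by the sums over the cosets of $\mu_\ell$. So for $x\in\mu_N$ and $\zeta\in\mu_\ell\setminus\{1\}$ there is an additive map $b_{x,\zeta}\colon\Z[\mu_N]\to\Z$ equal to $1$ at $x$, to $-1$ at $x\zeta$, and to $0$ on the rest of $\mu_N$.

In the Euclidean space $\mathbb R\otimes\Z[\mu_N]$, let $\pi_x$ and $\Pi_x$ be the orthogonal projections onto the spans of $x$ and of $x\mu_\ell$. Put $P_x=\pi_x+\ell^{-1}(\Pi_x-\pi_x)$. Writing $\mathbb E$ for the mean over $\zeta$, we have
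\begin{equation}\label{erandom}
\mathbb E\,b_{x,\zeta}(\beta)=\langle\beta,x\rangle,\qquad\mathbb E\,b_{x,\zeta}(\beta)b_{x,\zeta}(\gamma)=\langle P_x\beta,\gamma\rangle,
\end{equation}
as one checks for $\beta,\gamma\in\mu_N$ using~\eqref{einner}. If $z/x\notin\mu_\ell$, then $P_xP_z=0$. If $z/x\in\mu_\ell\setminus\{1\}$, then
$$
\|P_x^{1/2}P_z^{1/2}\|\le(\ell-1)^{-1}+2\ell^{-1/2}\le\ell^{-1/3}.
$$

For general $N$, the lattice $\Z[\mu_N]$ is isometrically the tensor product of the lattices corresponding to the prime power factors of $N$. Take the tensor products of the maps $b_{x,\zeta}$, with independent $\zeta$'s, and of the operators $P_x$. Then~\eqref{erandom} remains true and $\|P_x^{1/2}P_z^{1/2}\|\le\ord(z/x)^{-1/3}$. Since $b_{x,\zeta}(\beta)$ is an integer, \eqref{erandom} gives $|\langle\beta,x\rangle|\le\langle P_x\beta,\beta\rangle$. Finally, the norm of $\sum_{x\in X}P_x$ equals that of the block matrix $(P_x^{1/2}P_z^{1/2})_{x,z\in X}$, which is at most $2$ by the Schur test.
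\ep

The second result is a form of the sum-product phenomenon~\cite{BKT}. The construction of a subring in its proof is modelled on~\cite{Tao}.

\begin{proposition}\label{pring}
There is an absolute constant $c$ with the following property. Let $F$ and $F'$ be fields with $Q$ elements, and let $M\ge2$ satisfy $M^c<Q$. Let $\Gamma\subset F^*\times F'^*$ be a subgroup whose two projections have kernels of order at most $M$. Assume that $|\sum_{\gamma\in\Gamma}\xi(\gamma)|\ge Q/M$ for a nontrivial additive character $\xi$ of $F\times F'$. Then the graph of some field isomorphism $F\to F'$ contains a subgroup of $\Gamma$ of index at most $M^c$.
\end{proposition}

\bp
In this proof $a\lesssim b$ means $a\le M^{O(1)}b$. We use the Balog-Szemer\'edi-Gowers theorem, the Pl\"unnecke-Ruzsa inequalities and Ruzsa's covering lemma, see~\cite{TV}. The last of these says that a set $A$ is covered by $|A+X|/|X|$ translates of $X-X$.

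If $\xi$ were trivial on $F$ or on $F'$, the Gauss sum estimate would bound our sum by $M\sqrt Q$. So the characters $\xi(\gamma\,\cdot)$, $\gamma\in\Gamma$, are distinct, and they all give the same sum. By Parseval's identity the equation $\gamma_1+\gamma_2=\gamma_3+\gamma_4$ then has $\gtrsim Q^3$ solutions in $\Gamma$. By the Balog-Szemer\'edi-Gowers theorem there is $B\subset\Gamma$ with $|B|\gtrsim Q$ and $|B+B|\lesssim Q$.

Put $A=B-B$. Every sum of a bounded number of sets $\pm B$ has $\lesssim Q$ elements, so $A+A$ is covered by $\lesssim1$ translates of $A$. Both projections of $B$ have $\gtrsim Q$ elements and $|A+B|\lesssim Q$. So every coset of $F\times0$ or $0\times F'$ contains $\lesssim1$ elements of $A$.

For $t\in F\times F'$ let $\nu(t)$ be the least number of translates of $A$ that cover $tA$. Then
$$
\nu(t_1t_2)\le\nu(t_1)\nu(t_2),\qquad\nu(t_1\pm t_2)\lesssim\nu(t_1)\nu(t_2).
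$$
If $t$ is a nonzero zero divisor, then $\nu(t)\gtrsim Q$ by the previous paragraph. As $c$ is large, every nonzero $t$ for which we obtain a bound $\nu(t)\lesssim1$ below is therefore a unit.

Suppose $t$ is a unit and $tA$ meets a translate of $A$ in a set $X$ with $|X|\gtrsim Q$. Then $|tA+X|\lesssim Q$ and $X-X\subset A+A$, so $\nu(t)\lesssim1$. By symmetry, $\nu(t^{-1})\lesssim1$. In particular, $\nu(t)\lesssim1$ implies $\nu(t^{-1})\lesssim1$.

Let $T$ be the set of $t\in\Gamma$ with $|B\cap tB|\ge|B|^2/(2|\Gamma|)$. At least half of the pairs of elements of $B$ have their ratio in $T$, so $|T|\gtrsim Q$. By the previous paragraph, $\nu\lesssim1$ on $T$. The projection of $T$ to $F$ has more than $\sqrt Q$ elements. By the pigeonhole principle, every $x\in F$ is then the first coordinate of a quotient $(t_1-t_2)/(t_3-t_4)$ with $t_i\in T$. We get a map $\rho\colon F\to F'$ with $\nu((x,\rho(x)))\lesssim1$.

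The elements
$$
(0,\rho(x+z)-\rho(x)-\rho(z)),\qquad(0,\rho(xz)-\rho(x)\rho(z)),\qquad(0,\rho(1)-1)
$$
have $\nu\lesssim1$ and are not units, so they vanish. Thus $\rho$ is a field isomorphism. For the same reason its graph contains $T$, and hence a subgroup of $\Gamma$ of index $\lesssim1$.
\ep

\bigskip

\end{document}
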